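\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matRP}{\mathbb{RP}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ptwoirred}{$\mathbb{P}^2$-irreducible}

\title{Complexity of $3$-manifolds cut along surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that Matveev's complexity is additive along every closed incompressible surface, up to an error that depends on the surface only. If a closed \ptwoirred\ $3$-manifold is cut along a two-sided surface of genus $g$ and the boundary is suitably marked, the complexity changes by at most $10g-4$. A similar bound holds for one-sided and disconnected surfaces. We also prove that every normal surface in an orientable manifold, however large its weight, is a subcomplex of a triangulation of linear size. As consequences, mutation changes complexity by a bounded amount, and an irreducible orientable manifold made of $t$ tetrahedra has at most $(t+g)^{O(t+g)}$ strongly irreducible Heegaard surfaces of genus $g$ up to homeomorphism.
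\end{abstract}

\section{Introduction}\label{intro:sec}

The complexity $c(M)$ introduced by Matveev~\cite{Mat} adds up under connected sums, and cannot grow when $M$ is cut along an incompressible surface. The second property is much weaker than the first, because the cut manifold forgets the gluing. For instance, all torus bundles are cut by their fibre into $T\times I$, which has complexity zero. We show here that the lost information can be stored in a small graph on the boundary. Complexity then becomes additive along every incompressible surface, with an error that does not depend on $M$.

\paragraph{Known results on cutting and gluing}
Martelli and Petronio~\cite{MaPe,MaPe:nonori} defined complexity for manifolds bounded by tori and Klein bottles marked with graphs. They showed that a closed \ptwoirred\ manifold splits, along some possibly empty family of such surfaces, into \emph{bricks} whose complexities add up. They also suggested that bricks are atoroidal, which is true for the orientable ones with $c\leqslant 10$~\cite{Mar}. Amendola and Martelli~\cite{AmMa} observed that this would express $c(M)$ as a sum over the marked pieces of the JSJ decomposition. In the same paper they classified the non-orientable manifolds with $c\leqslant 6$ by cutting along a Stiefel-Whitney surface. They found a minimal spine in which each component of this surface has a standard neighborhood, with $3$ or $6$ vertices. Their argument depends on the spine having at most $6$ vertices.

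Gluing marked pieces gives upper bounds for $c(M)$, see for instance~\cite{CaMu}. Lower bounds that detect the gluing are harder to obtain. Lackenby and Purcell determined the complexity of fibred hyperbolic manifolds up to a factor depending on the genus~\cite{LaPu}, and that of elliptic and Sol manifolds up to a universal factor~\cite{LaPu2}. For some families of Dehn fillings it is known up to an additive constant~\cite{JRST}.

\paragraph{Main statements}
Let $\Sigma$ be a non-empty closed surface embedded in a closed connected $3$-manifold $M$. It may be disconnected or one-sided. Let $\calR(\Sigma)$ be a regular neighborhood of $\Sigma$, and let $N$ be the closure of its complement. A point of $\partial N$ is a point of $\Sigma$ together with one of its two sides, so we have a double covering $p\colon\partial N\to\Sigma$. We denote by $\iota$ its deck involution and by $|\partial N|$ the number of components of $\partial N$. We set
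$$\nu=\tfrac12\dim H_1(\partial N;\matZ_2)=|\partial N|-\chi(\Sigma),\qquad \kappa(\Sigma)=3|\partial N|-5\chi(\Sigma).$$
Some values are listed in Table~\ref{values:tab}. We call $\Sigma$ \emph{incompressible} if it has no compressing disc and no component of it is a sphere or a projective plane.

A \emph{marking} is a trivalent graph $\Gamma\subset\partial N$ which cuts each component of $\partial N$ into one open disc. It is \emph{tight} if $p|_\Gamma$ is injective except for at most $\nu$ transverse double points. A marked manifold has a complexity $c(N,\Gamma)$, defined in Section~\ref{marked:sec}, which is the sum of the complexities of its components. We define
$$c(M,\Sigma)=\min\{c(N,\Gamma):\ \Gamma \text{ is a tight marking}\}.$$

\begin{teo}\label{additive:teo}
Let $M$ be closed, \ptwoirred, and distinct from $S^3$, $\matRP^3$, $L_{3,1}$. For every incompressible $\Sigma\subset M$ we have
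$$\big|c(M)-c(M,\Sigma)\big|\leqslant\kappa(\Sigma).$$
\end{teo}

\begin{table}
\begin{center}
\begin{tabular}{l|c|c}
connected $\Sigma$ & $\nu$ & $\kappa(\Sigma)$\\ \hline
one-sided torus or Klein bottle & $1$ & $3$\\
two-sided torus or Klein bottle & $2$ & $6$\\
two-sided, orientable of genus $g$ & $2g$ & $10g-4$\\
one-sided & $1-\chi(\Sigma)$ & $3-5\chi(\Sigma)$
\end{tabular}
\end{center}
\caption{The constants $\nu$ and $\kappa$. Both add up over the components of $\Sigma$.}
\label{values:tab}
\end{table}

Nothing is assumed about the pieces: they may be hyperbolic, Seifert, or interval bundles, and $\Sigma$ may be a fibre. The values $3$ and $6$ in the table are the numbers of vertices of the neighborhoods found in~\cite{AmMa}. An error linear in $\chi(\Sigma)$ is unavoidable, see Remark~\ref{sharp:rem}. For separating tori we do not know whether the error can be removed, so the atoroidality of bricks remains open.

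At the price of a multiplicative constant, we can do without incompressibility. Set $b(\Sigma)=\dim H_*(\Sigma;\matZ_2)$. A surface is \emph{almost normal} if it is normal except for one piece, which is either an octagon or two normal discs joined by a tube parallel to an edge.

\begin{teo}\label{linear:teo}
There is a constant $C$ with the following property. Let $M$ be closed, orientable, and triangulated with $t$ tetrahedra. Let $\Sigma$ be a normal surface, or a two-sided almost normal one. Then $M$ has a triangulation with at most $C\big(t+b(\Sigma)\big)$ tetrahedra in which $\Sigma$ is a subcomplex.
\end{teo}

The bound does not involve the weight of $\Sigma$, which can be arbitrarily large even when $t$ and $b(\Sigma)$ are fixed.

\begin{cor}\label{count:cor}
There is a constant $C'$ such that, for $M$ closed, orientable, irreducible, and triangulated with $t$ tetrahedra, each of the following sets has at most $(t+g)^{C'(t+g)}$ elements up to homeomorphisms of $M$:
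\begin{itemize}
\item the connected orientable normal surfaces of genus $g\geqslant 1$;
\item the strongly irreducible Heegaard surfaces of genus $g\geqslant 1$;
\item if $M$ is non-Haken, the irreducible Heegaard surfaces of genus $g\geqslant 1$.
\end{itemize}
\end{cor}

The finiteness of the Heegaard surfaces of a given genus was conjectured by Waldhausen and proved by Johannson~\cite{Joh} and Li~\cite{Li}. An algorithmic version for non-Haken manifolds is due to Colding and Gabai~\cite{CoGa}. We know of no earlier explicit bound.

\paragraph{Definition of complexity}
We work in the PL category. A compact polyhedron of dimension at most $2$ is \emph{simple} if all its links embed in the complete graph $K_4$, and its \emph{vertices} are the points whose link is $K_4$. For closed $M$, the number $c(M)$ is the least number of vertices of a simple polyhedron in $M$ whose complement is an open ball. We may also allow several balls, since two adjacent ones are merged by puncturing a face between them.

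Tetrahedra in a triangulation may have self-identifications. If $M$ is as in Theorem~\ref{additive:teo}, then $c(M)$ is the least number of tetrahedra in a triangulation of $M$~\cite{Mat,MaPe:nonori}, and every incompressible surface is isotopic to a normal one in any triangulation~\cite[Section 3.3]{Mat:book}.

\paragraph{Sketch of the proof}
The inequality $c(M)\leqslant c(M,\Sigma)+\kappa(\Sigma)$ is easy. For the opposite one we take $\Sigma$ normal in a minimal triangulation, and proceed as follows.
\begin{itemize}
\item[(1)] Cutting along $\Sigma$ gives a spine $Y$, and saves one vertex for each tetrahedron that contains quadrilaterals.
\item[(2)] A marking is attached to $Y$ by a mapping cylinder. This creates a vertex wherever its projection to $Y$ crosses itself or the singular set.
\item[(3)] We draw a graph on $\partial N$ whose projection has such crossings only next to quadrilaterals.
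\item[(4)] An exchange argument extracts from this graph a tight marking with at most one crossing in each stack of parallel quadrilaterals, apart from $\nu$ extra ones. These crossings are paid for by the vertices saved in (1).
\end{itemize}
Theorem~\ref{linear:teo} uses the same exchange argument with a finer graph.

Step (1) is due to Matveev~\cite{Mat}, and step (2) is dual to the inflation of Jaco and Rubinstein~\cite{JaRu}. Graphs on normal surfaces with many parallel sheets are also studied in~\cite{LaPu}. Step (4) is modelled on the tree-cotree decomposition of a surface graph~\cite{Epp} and on Bouchet's exchange property for maps~\cite{Bou}. The new point is that the decomposition can be made monotone along all the stacks at once.

\paragraph{First part of the proof}
Let $\Sigma$ be normal in a triangulation $\tau$ of $M$ with $t$ tetrahedra. Remove from $N$ a small open ball around each vertex of $\tau$. Call $N_0$ the resulting manifold, and $S$ the union of the new boundary spheres. The normal surface $F=\Sigma\cup S$ cuts the edges of $\tau$ into \emph{segments}, the triangles into \emph{regions}, and the tetrahedra into \emph{pieces}. We disregard those inside the removed balls.

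Each triangle contains one hexagonal region, and its other regions are rectangles. A tetrahedron without quadrilaterals contains one truncated tetrahedron. A tetrahedron with quadrilaterals contains two \emph{prisms}, each bounded by a quadrilateral and two normal triangles. All the other pieces are products between parallel normal discs.

Let $Y\subset N_0$ be the dual $2$-complex, which has a point for each piece, an edge for each region, and a polygon for each segment. The surface $F$ has a dual cell structure too. It has a point at the centre of each normal disc, an edge $a^*$ for each normal arc $a$, and a polygon $z^*$ for each point $z$ on an edge of $\tau$. Each of these cells, seen from one of its sides, is parallel to a cell of $Y$. This defines a map
$$\pi\colon\partial N_0\to Y,$$
and $N_0$ is the mapping cylinder of $\pi$. The polyhedron $Y$ is simple. Its singular set consists of the edges dual to the hexagons: it runs straight through each prism, and has one vertex in each truncated tetrahedron. Every non-singular point of $Y$ has two preimages under $\pi$.

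The same construction works when $\Sigma$ contains one octagon. The only difference is that $Y$ need not be simple at the centres of the two pieces adjacent to the octagon.

A graph $\Gamma\subset\partial N$ is \emph{in general position} if $\pi$ embeds it in the non-singular part of $Y$, except at finitely many \emph{crossings}. A crossing is a transverse double point of two edges at a non-singular point, or a transverse intersection of one edge with a triple line of $Y$.

We now define the structure used in step (4). All cycles and homology groups have coefficients in $\matZ_2$. A \emph{gate system} on $\Sigma$ is a graph $G\subset\partial N$ with the following properties.
\begin{itemize}
\item[(G1)] The graphs $G$ and $\iota G$ meet transversely in finitely many points interior to edges, called \emph{gates}. Each component of $\partial N\setminus(G\cup\iota G)$ is an open disc. Its boundary path lies in $G$, or lies in $\iota G$, or consists of one path in $G$ and one in $\iota G$.
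\item[(G2)] Every loop in $G$ that avoids the gates is null-homotopic in $\partial N$.
\item[(G3)] The gates are partitioned into \emph{stacks}. A stack consists of two disjoint sequences $(x_1,\dots,x_w)$ and $(y_w,\dots,y_1)$, called \emph{chains}, with $y_i=\iota x_i$. If a cycle $\gamma\subset G$ contains the last gate of no chain, then there is a cycle $\sigma\gamma\subset G$ whose gates are precisely the successors of the gates of $\gamma$.
\end{itemize}
A \emph{state} is a set of gates which meets each stack in
$$\{x_1,\dots,x_m\}\cup\{y_w,\dots,y_{m+1}\}$$
for some $0\leqslant m\leqslant w$ depending on the stack. So a state contains an initial segment of every chain, and exactly one gate from each pair $\{x,\iota x\}$. A subgraph of $G$ is \emph{$r$-sparse} if all but at most $r$ of its gates belong to one state. The map $p$ has at most $r$ double points on such a subgraph.

The following three lemmas are proved in Section~\ref{lemmas:sec}.

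\begin{lemma}\label{exchange:lem}
Suppose no component of $\partial N$ is a projective plane. Then every gate system contains a $\nu$-sparse subgraph which cuts each non-spherical component of $\partial N$ into one open disc.
\end{lemma}

\begin{lemma}\label{sharp:lem}
Let $\Sigma$ be normal and incompressible, and let $q$ be the number of tetrahedra containing quadrilaterals. Then $\Sigma$ has a gate system in which every $r$-sparse subgraph is in general position with at most $q+r$ crossings.
\end{lemma}

\begin{lemma}\label{fine:lem}
Let $M$ be orientable, and let $\Sigma$ be normal except possibly for one octagon. Then $\Sigma$ has a gate system in which every $r$-sparse subgraph, after a small isotopy, is in general position with at most $C_0t+r$ crossings. Here $C_0$ is a universal constant.
\end{lemma}

\section{Manifolds with marked boundary}\label{marked:sec}

\paragraph{Skeleta and complexity}
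A \emph{skeleton} of $(N,\Gamma)$ is a simple polyhedron $Q\subset N$ which meets a collar $\partial N\times[0,1)$ in $\Gamma\times[0,1)$, and such that $N\setminus(Q\cup\partial N)$ is a union of open balls. The \emph{complexity} $c(N,\Gamma)$ is the least number of vertices of a skeleton. It depends on $\Gamma$ only up to isotopy.

By puncturing faces we can arrange that each component of $N$ contains a single ball. For tori and Klein bottles we thus recover the complexity of~\cite{MaPe,MaPe:nonori}. There a skeleton may miss some edges of the marking, but these can be added without creating vertices.

A marking has $\chi(\Gamma)=2\chi(\Sigma)-|\partial N|$, so its number of vertices is
\begin{equation}\label{vertices:eqn}
v(\Gamma)=2|\partial N|-4\chi(\Sigma)=\kappa(\Sigma)-\nu .
\end{equation}

\paragraph{Gluing back}
The next result extends the self-assembling of~\cite{MaPe} to all surfaces.

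\begin{prop}\label{glue:prop}
If $\Gamma$ is a marking and $p|_\Gamma$ is injective except for $d$ transverse double points, then $c(M)\leqslant c(N,\Gamma)+v(\Gamma)+d$. In particular $c(M)\leqslant c(M,\Sigma)+\kappa(\Sigma)$.
\end{prop}
\begin{proof}
View $\calR(\Sigma)$ as the mapping cylinder of $p$. Add to a skeleton of $(N,\Gamma)$ the surface $\Sigma$ and the cylinder over $\Gamma$. The result is a simple polyhedron whose complement is a union of open balls. Its new vertices are the images of the vertices of $\Gamma$ and the double points. The last assertion follows from~\eqref{vertices:eqn}.
\end{proof}

\paragraph{Some consequences}
In this paragraph $M$ is as in Theorem~\ref{additive:teo}. A marking on a torus is a $\theta$-graph. Two $\theta$-graphs can be drawn with at most two intersections precisely when they are isotopic or related by a flip~\cite[Section 4.3]{AmMa}. So we get the formula for the JSJ decomposition predicted in~\cite{AmMa}, up to a bounded error for each torus.

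\begin{cor}
Let $k$ disjoint two-sided incompressible tori cut $M$ into pieces $N_j$. Consider the minimum of $\sum_j c(N_j,\Gamma_j)$ over all markings in which the two $\theta$-graphs on each torus are isotopic or related by a flip. This minimum differs from $c(M)$ by at most $6k$.
\end{cor}

The reduction to the orientable case used in~\cite{AmMa} extends to arbitrary complexity.

\begin{cor}
If $M$ is non-orientable, it has an incompressible Stiefel-Whitney surface $\Sigma$. For each such $\Sigma$ the manifold $N$ is orientable, and $c(M)$ differs by at most $\kappa(\Sigma)$ from the least complexity of $N$ with a tight marking.
\end{cor}
\begin{proof}
Take a surface dual to $w_1(M)$, compress it completely, and discard the spheres. This does not change its class, and $M$ contains no projective planes. Loops in $N$ miss $\Sigma$, so they preserve orientation. Now apply Theorem~\ref{additive:teo}.
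\end{proof}

Let $\Sigma$ be connected, orientable, two-sided and incompressible, of genus $1$ or $2$. The \emph{mutant} $M^\mu$ is obtained by cutting along $\Sigma$ and gluing back by the hyperelliptic involution $\mu$. Mutation preserves hyperbolic volume~\cite{Rub}, and we show that it almost preserves complexity.

\begin{cor}
The difference $|c(M)-c(M^\mu)|$ is bounded by a universal constant.
\end{cor}
\begin{proof}
Take a tight marking $\Gamma$ with $c(N,\Gamma)\leqslant c(M)+\kappa(\Sigma)$. It consists of two graphs $A,B\subset\Sigma$, one for each side, meeting in at most $4$ points. There are finitely many such pairs up to homeomorphisms of $\Sigma$, and $\mu$ commutes up to isotopy with every homeomorphism. Hence $\mu(B)$ can be isotoped to meet $A$ transversely in a universally bounded number of points. Proposition~\ref{glue:prop}, applied to $M^\mu$, bounds $c(M^\mu)-c(M)$. The surface $\Sigma$ is incompressible also in $M^\mu$, which is \ptwoirred, so we can exchange the two manifolds.
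\end{proof}

\begin{rem}\label{sharp:rem}
{\em Equality can hold in Theorem~\ref{additive:teo}. The Sol manifold with $c=6$ of~\cite{AmMa} is a self-assembling of a marked $T\times I$ of complexity zero, so its fibre has $c(M,\Sigma)=0$ and $\kappa(\Sigma)=6$.

In the other direction, the error must grow linearly with $|\chi(\Sigma)|$. Let $\alpha$ be the antipodal involution of the surface $E$ of genus $2$. Choose a map $u\colon E\to\matR/\matZ$ with primitive class and $u\circ\alpha=-u$. For instance, take $u=v-v\circ\alpha$ with $v$ dual to a non-separating curve in one handle. Let $M$ be the quotient of $E\times\matR/\matZ$ by $(x,s)\mapsto(\alpha x,-s)$.

For $k\geqslant1$ the equation $ks+u(x)=0$ defines a one-sided incompressible surface $\Sigma_k\subset M$ with $\chi(\Sigma_k)=-k$. Here $N$ is a twisted interval bundle over a surface with $\chi=-k$. Doubling a skeleton gives $c(DN)\leqslant 2c(N,\Gamma)$ for the double $DN$. A triangulation of $DN$ with $n$ tetrahedra yields $n+1$ generators for its fundamental group, and $DN$ retracts onto $N$. So $c(DN)\geqslant\dim H_1(N)-1=k+1$. Therefore $c(M,\Sigma_k)\geqslant(k+1)/2$, while $M$ is fixed.}
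\end{rem}

\section{End of the proofs}\label{end:sec}

\paragraph{Proof of Theorem~\ref{additive:teo}}
By Proposition~\ref{glue:prop}, it suffices to find a tight marking $\Gamma$ with $c(N,\Gamma)\leqslant c(M)+\kappa(\Sigma)$. Take a triangulation with $t=c(M)$ tetrahedra and make $\Sigma$ normal. All components of $\partial N$ have $\chi\leqslant0$. So Lemmas~\ref{exchange:lem} and~\ref{sharp:lem} give a graph $\Gamma$ that cuts each of them into one disc. It is in general position with at most $q+\nu$ crossings, and $p|_\Gamma$ has at most $\nu$ double points.

We prune the edges with a free end, and split each vertex of valence greater than $3$ into a small trivalent tree. Both $p$ and $\pi$ are injective on $\Gamma$ near its vertices, so the two bounds are preserved. Now $\Gamma$ is a tight marking.

Let $Q$ be the union of $Y$ and the part of the mapping cylinder of $\pi$ lying over $\Gamma$. At a double point of $\pi|_\Gamma$ the two sheets of the cylinder come from opposite sides of $Y$. So $Q$ is simple, and its vertices are those of $Y$, the crossings, and the images of the vertices of $\Gamma$. The set $N\setminus(Q\cup\partial N)$ consists of $(\partial N\setminus\Gamma)\times(0,1)$ and of one open ball for each vertex of $\tau$. Hence $Q$ is a skeleton, and by~\eqref{vertices:eqn}
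$$c(N,\Gamma)\leqslant(t-q)+(q+\nu)+v(\Gamma)=c(M)+\kappa(\Sigma).\eqno\square$$

\paragraph{Proof of Theorem~\ref{linear:teo}}
Write $b=b(\Sigma)$. All implied constants below are universal. The \emph{size} of a cell decomposition is the number of simplices in its barycentric subdivision.

Suppose first that $\Sigma$ is normal, except possibly for one octagon. Since $M$ is orientable, so is $\partial N$. Let $\Gamma$ be given by Lemmas~\ref{exchange:lem} and~\ref{fine:lem}, with free edges pruned. On each spherical component of $\partial N$ we take instead a tiny generic arc. Forgetting bivalent vertices, $\Gamma$ has $O(b)$ vertices and edges. It has $O(t+b)$ crossings, and $p|_\Gamma$ has $O(b)$ double points. We build a cell decomposition of $M$ in three steps.

First, let $K$ be the union of $\pi(\Gamma)$ and the singular set of $Y$. It is a graph with $O(t+b)$ vertices and edges, and it meets every component of $Y$. Each of its edges is adjacent to at most three sheets of $Y$, so $Y\setminus K$ consists of $O(t+b)$ open surfaces. The sum of their Euler characteristics is $\chi(Y)-\chi(K)$. This is $O(t+b)$ in absolute value, because $\chi(Y)=\chi(\Sigma)+\chi(S)/2$. Hence $O(t+b)$ arcs cut these surfaces into discs. We get a cell decomposition of $Y$ of size $O(t+b)$ with $\pi(\Gamma)$ in its $1$-skeleton. We may require one given non-singular point of $Y$ to be a $0$-cell.

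Second, we pull this decomposition back to $\partial N_0$ along $\pi$. We extend it over the mapping cylinder $N_0$ by products, and over the balls bounded by $S$ by cones. This decomposes $N$, with size $O(t+b)$ and with $\Gamma$ in the $1$-skeleton.

Third, we add $O(b)$ arcs to $p(\Gamma)$ to get a cell decomposition of $\Sigma$. The cylinder over $\Gamma$ consists of $O(b)$ rectangles, and cuts $\calR(\Sigma)\setminus\Sigma$ into one $3$-cell for each component of $\partial N$. The boundaries of these cells have total size $O(t+b)$. We have thus decomposed $M$, with size $O(t+b)$ and with $\Sigma$ as a subcomplex. The barycentric subdivision is the required triangulation.

Suppose now that $\Sigma$ is two-sided, and is obtained from a normal surface $\Sigma_0$ by adding a tube along a segment $s$. We apply the construction to $\Sigma_0$, asking the centre of the polygon dual to $s$ to be a $0$-cell of $Y$. Then $s\cap N$ lies in the $1$-skeleton. Since $\Sigma$ is two-sided, we can co-orient $\Sigma_0$ so that $s$ leaves it on the positive side at both ends. Let $\Sigma_0^+\subset\partial N$ be the copy of $\Sigma_0$ on that side. Then $\Sigma$ is isotopic to the positive part of the boundary of a regular neighborhood of $\Sigma_0^+\cup(s\cap N)$. This surface is a subcomplex after a bounded number of further barycentric subdivisions. \hfill$\square$

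\paragraph{Proof of Corollary~\ref{count:cor}}
There are at most $(4m)^{2m}\,6^{2m}\,2^{2m}$ ways to glue $m$ tetrahedra and select a set of triangles. With Theorem~\ref{linear:teo}, this gives the required bound for connected orientable surfaces that are normal or almost normal.

By a theorem of Rubinstein and Stocking~\cite{Rubi,Sto}, a strongly irreducible Heegaard surface of a closed orientable irreducible manifold is isotopic to an almost normal surface in any given triangulation. We may apply it to the second barycentric subdivision, which only affects $C'$. Finally, by a theorem of Casson and Gordon~\cite{CaGo}, every irreducible Heegaard surface of a non-Haken manifold is strongly irreducible. \hfill$\square$

\section{Proofs of the lemmas}\label{lemmas:sec}

\subsection{Proof of Lemma~\ref{exchange:lem}}

For a set $J$ of gates, let $G_J$ be obtained from $G$ by deleting a small open arc around each gate not in $J$. To a cycle in $G_J$ we associate its set of gates, viewed as a vector in $\matZ_2^J$. These vectors form a subspace $Z(J)$. By (G1), any two cycles $\gamma,\delta\subset G$ satisfy
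\begin{equation}\label{pairing:eqn}
\gamma\cdot\iota\delta\equiv\#\{\text{gates } x\in\gamma \text{ such that } \iota x\in\delta\}\pmod 2 .
\end{equation}
We fix a state $I$ for which $\dim Z(I)$ is as small as possible.

\paragraph{Null-homologous cycles in $G_I$ have no gates}
Suppose that a cycle $\gamma\subset G_I$ is null-homologous in $\partial N$ and contains some gate. Call \emph{height} of a gate of $I$ the number of elements of $I$ that follow it in its chain. Let $u_0$ be a gate of $\gamma$ of least height $k$, and let $u_1,\dots,u_k$ be the gates of $I$ that follow it. Set $X=\{u_0,\dots,u_k\}$.

By (G3) and the choice of $k$, the cycles $\gamma,\sigma\gamma,\dots,\sigma^k\gamma$ are defined and lie in $G_I$. The cycle $\sigma^j\gamma$ contains $u_j$. It contains no $u_i$ with $i>j$, for otherwise $\gamma$ would contain $u_{i-j}$, whose height is less than $k$. So the restriction $Z(I)\to\matZ_2^X$ is surjective, and
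$$\dim Z(I)=\dim Z(I\setminus X)+k+1 .$$

The set $I'=(I\setminus X)\cup\iota X$ is again a state. Let $\delta$ be a cycle in $G_{I'}$. If $x\in I$ and $\iota x\in I'$ then $x\in X$, and the only gate of $\gamma$ in $X$ is $u_0$. Since $\gamma\cdot\iota\delta=0$, formula~\eqref{pairing:eqn} shows that $\iota u_0\notin\delta$. So the restriction $Z(I')\to\matZ_2^{\iota X}$ is not surjective. Its kernel is $Z(I\setminus X)$, hence
$$\dim Z(I')\leqslant\dim Z(I\setminus X)+k<\dim Z(I),$$
a contradiction.

\paragraph{Adding $\nu$ gates}
Let $V$ be the image of $H_1(G_I)$ in $H_1(\partial N)$. We have just shown that the gates of a cycle in $G_I$ depend only on its class in $V$, so $\dim Z(I)\leqslant\dim V$. The bilinear form $(\gamma,\delta)\mapsto\gamma\cdot\iota\delta$ is non-degenerate on $H_1(\partial N)$, which has dimension $2\nu$. It vanishes on $V\times V$ by~\eqref{pairing:eqn}. Therefore $\dim Z(I)\leqslant\nu$.

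We can then choose a set $W\subset I$ of at most $\nu$ gates with $Z(I\setminus W)=0$. Simple closed curves in $G_{I\setminus W}$ contain no gates, so they are null-homotopic by (G2). Hence every loop in $G_{I\setminus W}$ is null-homotopic in $\partial N$. We set $J=I\cup\iota W$. The graph $G_J$ is $\nu$-sparse, and the gates not in $J$ are those of $\iota(I\setminus W)$.

\paragraph{Extracting the graph}
We claim that every loop $\lambda$ in $\partial N\setminus G_J$ is null-homotopic in $\partial N$. We may suppose that $\lambda$ meets $G$ only at gates not in $J$, and that it runs along $\iota G$ near these gates. If $\lambda$ lies in one of the discs of (G1), we are done. Otherwise, each of its arcs inside such a disc has both ends on the part of the boundary that lies in $\iota G$. This part is connected, so the arc can be pushed into it without passing through a gate. We obtain a loop in $\iota G_{I\setminus W}$, which is null-homotopic. This proves the claim.

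Let $E$ be a non-spherical component of $\partial N$, and let $U$ be a regular neighborhood of $G_J\cap E$. By the claim, each circle of $\partial U$ bounds a disc in $E$. Since $\chi(E)\leqslant0$, these discs are nested or disjoint. Remove the interiors of the maximal ones. What remains is a connected surface which carries $\pi_1(E)$ and has no circle of $\partial U$ in its interior. By the claim, it must be a component of $U$.

So some component of $G_J$ cuts $E$ into discs. We delete edges lying between distinct discs, one at a time, until a single disc is left. \hfill$\square$

\subsection{Proof of Lemma~\ref{sharp:lem}}

Each normal arc cuts off a corner of a triangle of $\tau$. We call \emph{inner side} of the arc the side of the surface which faces that corner. The three arcs of a normal triangle have the same inner side. In a quadrilateral, opposite arcs have the same inner side and adjacent arcs do not.

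Orient the edges of $\tau$ arbitrarily, so that $\Sigma$ has a \emph{forward} and a \emph{backward} side at each point $z$ of an edge. The graph $G\subset\partial N$ is made of the following parts:
\begin{itemize}
\item for each normal arc $a$ of $\Sigma$, the lift of $a^*$ to the inner side of $a$;
\item for each point $z$, some \emph{legs} in the lift of $z^*$ to the forward side. They join the centre to the midpoints of those boundary edges whose inner side is forward.
\end{itemize}

\paragraph{Property (G1)}
The map $p$ is injective on $G$, except that two arcs of $G$ on opposite sides cross at the centre of each quadrilateral. So the gates are the two lifts of these centres.

The components of $\Sigma\setminus p(G)$ are discs contained in the polygons $z^*$. If $z^*$ has no legs, all its boundary edges have backward inner side. Otherwise each disc in $z^*$ lies between two consecutive legs. Its boundary then consists of a path lifted by $G$ to the forward side, and a possibly empty run of edges lifted to the backward side. This proves (G1).

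\paragraph{Crossings}
A rectangle lies on the inner side of exactly one of its two normal arcs, and a hexagon on the inner side of none. A product piece between two triangles lies on the inner side of exactly one of them. A polygon of $Y$ receives legs only from the rear end of its segment. Therefore $\pi$ embeds the complement of the gates in $G$ into the non-singular part of $Y$.

Consider a tetrahedron with $w\geqslant1$ quadrilaterals, numbered in order from $1$ to $w$. Number the adjacent pieces from $0$ to $w$, so that the pieces $0$ and $w$ are the prisms. Let $x_i$ be the gate of the $i$-th quadrilateral that faces piece $i$, and $y_i$ the one that faces piece $i-1$. These gates form a stack, so there are $q$ stacks.

For $0<i<w$, the arcs of $G$ through $x_i$ and $y_{i+1}$ project to two arcs that cross transversely in piece $i$. The arcs through $y_1$ and $x_w$ cross the triple line transversely in the pieces $0$ and $w$. A state containing $x_1,\dots,x_m$ and $y_w,\dots,y_{m+1}$ thus produces a crossing only in piece $m$. Each further gate produces at most one more crossing. So an $r$-sparse subgraph has at most $q+r$ crossings.

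\paragraph{Property (G3)}
Let $\gamma\subset G$ be a cycle that contains no $x_w$ and no $y_1$. Then $\pi(\gamma)$ avoids the singular set. Replacing each point of $\gamma$ with the other preimage of its projection, we get a cycle $\gamma'\subset\partial N_0$. Some components of $\gamma'$ may lie in $S$. They come from components of $\gamma$ without gates, and we discard them. Let $\sigma\gamma$ be the image of the rest under $\iota$.

This operation moves an edge $a^*$ to the edge dual to the next arc towards the corner, again on its inner side. It moves a leg at $z$ to a leg at the next point along the edge of $\tau$. Finally, it moves $x_i$ to $x_{i+1}$ and $y_{i+1}$ to $y_i$. So $\sigma\gamma$ lies in $G$ and has the required gates.

\paragraph{Property (G2)}
It suffices to consider a simple closed curve $\gamma\subset G$ without gates. It passes through the midpoint of some edge $a^*$. We argue by induction on the least number of normal arcs separating such an $a$ from its corner.

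The curve $\gamma'$ defined above is homotopic to $\gamma$ in $N$. Either it lies in $S$, or $\sigma\gamma=\iota\gamma'$ is a simple closed curve in $G$ without gates, to which the inductive hypothesis applies. In both cases $\gamma$ is null-homotopic in $N$, and it bounds a properly embedded disc in $N$ by Dehn's lemma. Since $p$ is injective on $\gamma$, this disc extends across $\calR(\Sigma)$ to an embedded disc that meets $\Sigma$ only in its boundary $p(\gamma)$. By incompressibility $p(\gamma)$ bounds a disc in $\Sigma$, which lifts to a disc in $\partial N$ bounded by $\gamma$. \hfill$\square$

\subsection{Proof of Lemma~\ref{fine:lem}}

Orient $M$, and take the barycentric subdivision of the decomposition of $\Sigma$ into discs. Its triangles, which we call \emph{flags}, correspond to incidences $(z,a,D)$ between a point, an arc, and a disc. This ordering orients the flag, and hence selects one of its two sides, which we call \emph{preferred}. Adjacent flags have opposite preferred sides.

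The flags at a point $z$ of an edge $e$ of $\tau$ are indexed by the incidences between a triangle and a tetrahedron around $e$. The preferred side of a flag is a direction along $e$, and this direction depends only on the index.

\paragraph{The graph}
Let $u$ be a vertex of the subdivision, and let $f_0,h_0,\dots,f_{k-1},h_{k-1}$ be the flags around it in cyclic order. Here $k=2$ at the midpoint of an arc, $k\leqslant8$ at the centre of a disc, and $k$ is the degree of $e$ at a point of $e$. For $i=1,\dots,k-1$ we draw near $u$ an edge from $f_0$ to $f_i$ and an edge from $h_{i-1}$ to $h_i$. We do this so that the two edges cross each other once, and there are no other crossings. Inside each flag we join the ends of all the edges that reach it by a tree, with one branch towards each corner of the flag.

We make the same drawing at all the points of one edge of $\tau$, on all parallel arcs, and on all parallel discs. We lift each tree, and each edge, to the preferred side of its flags. This gives a graph $G\subset\partial N$.

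\paragraph{It is a gate system}
The gates are the lifts of the crossings just drawn. Removing them leaves a union of trees, one for each flag, so (G2) holds.

The complement of $p(G)$ consists of discs of two kinds. Some lie along the edges of the subdivision, between two adjacent flags. The others lie near a vertex $u$, between $f_0$ and some $h_i$. The boundary of each disc consists of two paths, in the trees of two flags with opposite preferred sides, which meet at two crossings. This proves (G1).

A stack consists of the gates over corresponding crossings in a maximal family of parallel copies of $u$. Such a family is given by all the points of $\Sigma$ on one edge of $\tau$, or by a maximal set of parallel arcs or discs. The gates that face the same direction, ordered in that direction, form a chain. The degrees of the edges of $\tau$ add up to $6t$, so there are $O(t)$ stacks.

Define the \emph{successor} of a flag at $z$ as the flag with the same index at the next point of $\Sigma$ along the edge, in the preferred direction, if there is such a point. This assignment is injective. If a gate is not last in its chain, then the two flags it joins have successors, and these are joined by the next gate. A set of gates comes from a cycle precisely when each flag is incident to it an even number of times. This proves (G3).

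\paragraph{Crossings}
The map $\pi$ sends flags to triangles of the barycentric subdivision of $Y$. The two preimages of such a triangle are flags with the same index at the two ends of a segment, seen from opposite directions. So at most one of them is seen from its preferred side. Hence $\pi$ embeds $G$ in the non-singular part of $Y$, except near the centres of the segments, the regions, and the pieces.

There are $O(t)$ hexagons and non-product pieces, and a bounded number of edges of $G$ project near the centre of each. After a small isotopy, these edges give $O(t)$ crossings in total.

Near every other centre, $Y$ lies between two parallel sheets of $F$. If one of them belongs to $S$, there are no crossings. Otherwise one sheet contributes the edges $f_0f_i$ and the other the edges $h_{i-1}h_i$. So each crossing there is formed by two gates $x_j$ and $y_{j+1}$ of one stack. A state contains at most one such pair in each stack, and each further gate completes at most one more. An $r$-sparse subgraph therefore has $O(t)+r$ crossings. \hfill$\square$

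\end{document}
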